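# Every local half-maximal consistent truncation to seven dimensions comes from exceptional field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exceptional field theory gives sufficient conditions for a consistent truncation of 10- or 11-dimensional supergravity to seven-dimensional half-maximal gauged supergravity. We prove that on a closed internal manifold these conditions are also necessary. The uplift may depend in any smooth way on finitely many derivatives of the seven-dimensional fields, provided that it is not pure gauge on any open set. We do not assume that it is factorised, covariant or compatible with supersymmetry. The proof rests on a normal form for consistent truncations to $D\ge4$ dimensions, which follows from the null energy condition. The normal form also shows that the scalar manifold is locally symmetric, and that truncations to four-dimensional maximal supergravity are generalised Scherk–Schwarz reductions.

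## 1 Introduction

Exceptional field theory turns the search for consistent truncations into a geometric problem. A generalised parallelisation with constant torsion gives a truncation to maximal gauged supergravity [1, 2]. Malek [3, 4] extended this to half-maximal supergravity in seven dimensions. He expanded a generalised $\mathrm{SU}(2)$-structure in finitely many modes, and showed that the truncation is consistent if the modes close under the generalised Lie derivative with constant coefficients.

The construction was carried to other dimensions in [5] and applied to AdS vacua in [6], where the number of vector multiplets in seven dimensions is bounded by three. Cassani, Josse, Petrini and Waldram [7] then showed that any generalised $G$-structure with constant singlet intrinsic torsion defines a consistent truncation. Their theorem underlies the classifications in [8, 9] and the uplift procedure of [10].

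These are sufficient conditions, so the resulting classifications and no-go theorems apply to truncations of this particular form. For maximal supersymmetry it was argued in [1, 11] that there are no others. That argument uses the uplifted Killing spinors and takes the scalars to act by rotations of a fixed frame. An older necessary condition comes from the Einstein equation at quadratic order in the gauge fields of the standard Kaluza–Klein Ansatz [12, 13].

A general converse has to deal with much more freedom. The modes could depend on the scalars. The Ansatz could also contain terms such as $F_{\mu\rho}F_\nu{}^\rho$ or $\nabla_\mu\nabla_\nu\phi$, chosen to absorb the sources of the massive fields. To our knowledge, no earlier result excludes this.

Here we prove the converse of the result of [3, 4] for all uplifts of finite differential order on closed manifolds.

- Theorem 1 shows that, in any dimension $D\geq4$, a field-dependent internal diffeomorphism removes all derivative corrections.
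- Theorem 2 shows that, for seven-dimensional half-maximal supergravity, what remains is exactly the Ansatz of [3, 4].

The main observation is elementary. An identity of Raychaudhuri type equates an expression that is affine in the highest derivatives with a sum of squares, and an affine function that is bounded below is constant. We combine this with jet-space methods of the kind used to classify symmetries and conservation laws in [14, 15].

Section 2 reviews the parts of exceptional field theory that we need. Section 3 defines local uplifts and proves the normal form. Section 4 applies it to half-maximal truncations, and section 5 gives two consequences in other dimensions. We conclude in section 6.

## 2 Review of $\mathrm{SL}(5)$ exceptional field theory

### 2.1 Kaluza–Klein decomposition

We consider 11-dimensional, type IIA (possibly massive) or type IIB supergravity on $X\times M$. Here $X$ is a ball in $\mathbb R^D$ and $M$ is a closed, connected, oriented manifold. The bosonic fields are the Einstein-frame metric $G$, the dilaton $\Phi$ if present, and field strengths which we denote collectively by $\mathbb F$. The forms $d\mathbb F$ and $d(e^{a\Phi}{*}\mathbb F)$ are bilinear in the field strengths and their duals.

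In this subsection $D$ is arbitrary. Consider a metric of the form

$$
G=e^{2\Delta}\hat g_{\mu\nu}(x)\,dx^\mu dx^\nu+g_{mn}Dy^mDy^n,\qquad Dy^m=dy^m+\mathcal A^m_\mu dx^\mu, \tag{2.1}
$$

where $\Delta$, $g$ and $\mathcal A$ depend on both $x$ and $y$. Let $\mathfrak D_\mu=\hat\nabla_\mu-L_{\mathcal A_\mu}$, and let $\mathcal F=d\mathcal A-\frac12[\mathcal A,\mathcal A]$ be the curvature of $\mathcal A$. We write $\mathbb F^{(q)}$ for the part of $\mathbb F$ with $q$ legs along $dx$ in the basis $(dx,Dy)$. We also define

$$
w=e^{(D-2)\Delta}\sqrt{\det g},\qquad \sigma_\mu=-\frac{\mathfrak D_\mu w}{(D-2)\,w}.
$$

Let $k$ be a null vector of $\hat g$, lifted horizontally. Put $g'=e^{-2\Delta}g$. The curvature formula for a submersion [16] gives the $kk$ component of the Ricci tensor of $e^{-2\Delta}G$ as

$$
\hat R_{kk}-\tfrac12g'_{mn}\,i_k\mathcal F^m\!\cdot i_k\mathcal F^n-\tfrac14\mathrm{tr}(g'^{-1}\mathfrak D_kg')^2-k^\mu k^\nu\mathfrak D_\mu\mathfrak D_\nu\ln\sqrt{\det g'} .
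$$

Rescaling back to $G$ adds $-(D+\dim M-2)\big(k^\mu k^\nu\mathfrak D_\mu\mathfrak D_\nu\Delta-(\mathfrak D_k\Delta)^2\big)$. The $kk$ Einstein equation therefore reads

$$
\hat R_{kk}+(D-2)\big(k^\mu k^\nu\mathfrak D_\mu\sigma_\nu+(k\cdot\sigma)^2\big)=\mathcal T_k, \tag{2.2}
$$

with

$$
\begin{aligned}
\mathcal T_k={}&\tfrac14\mathrm{tr}(g^{-1}\mathfrak D_kg)^2+\frac{(\mathrm{tr}\,g^{-1}\mathfrak D_kg)^2}{4(D-2)}+\tfrac12e^{-2\Delta}g_{mn}\,i_k\mathcal F^m\!\cdot i_k\mathcal F^n\\
&+\tfrac12(\mathfrak D_k\Phi)^2+\sum_{\mathbb F,\,q}b\,e^{a\Phi}\,|i_k\mathbb F^{(q)}|^2_G .
\end{aligned}\tag{2.3}
$$

The constants $b$ are positive, so every term in $\mathcal T_k$ is non-negative.

### 2.2 Field strengths and Bianchi identities

For $D=7$ the components of the field strengths assemble into $\mathrm{SL}(5)$ tensors. We use the standard identities of [17, 18], with the dictionary to supergravity of [18, 19] and the Romans mass included as in [20].

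There is a two-form $\mathcal F_2$, a three-form $\mathcal F_3$ and a four-form $\mathcal F_4$ on $X$. They take values in $\Lambda^2\mathcal V$, $\Lambda^4\mathcal V$ and $\mathcal V\otimes\Lambda^5\mathcal V$ respectively, where $\mathcal V$ is five-dimensional and $(\Lambda^5\mathcal V)^2$ is the line of densities on $M$. The generalised metric, including the warp factor, is a positive metric $\mathcal M$ on $\mathcal V$ whose unit density is $w$.

We start in the frame in which the internal potentials are stripped off. In this frame:

- $\mathcal F_q$ consists of the components with $q$ external legs of the field strengths and their duals, together with $\mathcal F$ for $q=2$.
- The components with no external leg twist the generalised Lie derivative $\mathcal L$ and the nilpotent derivative $\hat\partial$.
- The components with one external leg form a connection $\alpha$, valued in the nilpotent algebra of the internal potentials. The covariant derivative is $\mathcal D=\mathfrak D+\alpha$.

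The form equations and Bianchi identities give

$$
\mathcal D^2=-\mathcal L_{\mathcal F_2},\qquad \mathcal D\mathcal F_2=\hat\partial\mathcal F_3,\qquad \mathcal D\mathcal F_3=\tfrac12\mathcal F_2\wedge\mathcal F_2+\hat\partial\mathcal F_4. \tag{2.4}
$$

In addition, $\mathcal D\mathcal F_4=0$ on any fibre $\{x\}\times M$ on which $\mathcal F_2$ vanishes. The duality relation is

$$
\mathcal F_4=({*}\mathcal F_3)^\sharp,\qquad\text{where}\quad K\wedge K'^\sharp=\mathcal M(K,K')\,w\quad\text{for }K,K'\in\Lambda^4\mathcal V. \tag{2.5}
$$

The contribution of these fields to $\mathcal T_k$ is

$$
\tfrac12|i_k\mathcal F_2|^2_{\mathcal M}+\tfrac12|i_k\mathcal F_3|_{\mathcal M}^2. \tag{2.6}
$$

The normalisations can be checked in 11 dimensions, where $d{*}\mathbb F=\frac12\mathbb F\wedge\mathbb F$. There $\mathcal F_2=\mathcal F+\mathbb F^{(2)}$ and $\mathcal F_3=\mathbb F^{(3)}+({*}\mathbb F)^{(3)}$. A generalised vector $J=v+\beta$ has $J\wedge J=\beta\wedge\beta-2i_v\beta$ and $|J|^2=e^{-2\Delta}(|v|^2+|\beta|^2)$. The last identity in (2.4) consists of the form equations with four external legs.

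### 2.3 Half-maximal supergravity and the factorised Ansatz

Seven-dimensional half-maximal supergravity with $n$ vector multiplets [21, 22] has $n+3$ vectors $A^M$ and an invariant metric $\eta_{MN}$ of signature $(3,n)$. Its scalars $\phi$ are $\Sigma>0$ and the positive matrix

$$
\mathcal H_{MN}=2b_{uM}b_{uN}-\eta_{MN},\qquad b_u{}^Mb_v{}^N\eta_{MN}=\delta_{uv},\qquad u,v=1,2,3 .
$$

The embedding tensor is $(f_{MNP},f_M,\theta)$, and we set

$$
X_{MN}{}^P=f_{MN}{}^P+\eta_{MN}f^P+f_M\delta_N^P-f_N\delta^P_M .
$$

We take the trombone gauging to vanish, so that there is an action. With $\tilde H=\Sigma^2{*}H$, the field strengths obey

$$
\begin{aligned}
dF^M-X_{NP}{}^MA^N\wedge F^P&=-2f^MH,\\
dH-2f_MA^M\wedge H&=\tfrac12\eta_{MN}F^M\wedge F^N+\theta\tilde H,\\
d\tilde H+2f_MA^M\wedge\tilde H&=0\qquad\text{at points where }F^M=0 .
\end{aligned}\tag{2.7}
$$

The $kk$ Einstein equation is

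$$
\hat R_{kk}=(\text{scalar terms})+\tfrac12\Sigma\,\mathcal H_{MN}\,i_kF^M\!\cdot i_kF^N+\tfrac12\Sigma^2|i_kH|^2 . \tag{2.8}
$$

The quadratic constraints include $\theta f_M=0$. Hence there is always a second-order action, with a two-form potential if $\theta=0$ and with a three-form potential if $f_M=0$.

The construction of [3, 4] uses a positive density $\rho^5$ and sections $J_M$, $K$, $\hat K$ of $\Lambda^2\mathcal V$, $\Lambda^4\mathcal V$, $\mathcal V\otimes\Lambda^5\mathcal V$. All depend on $y$ only. Up to constant normalisations, these sections are the modes $\tilde\omega_M$, $\rho^2\hat n$ and $\rho^3n$ of [3]. They satisfy

$$
J_M\wedge J_N=\eta_{MN}K,\qquad K\wedge\hat K=\rho^5, \tag{2.9}
$$

$$
\mathcal L_{J_M}J_N=X_{MN}{}^PJ_P,\qquad \mathcal L_{J_M}\hat K=-2f_M\hat K,\qquad \mathcal L_{J_M}\rho^5=0,\qquad \hat\partial\hat K=\theta K. \tag{2.10}
$$

The *factorised Ansatz* is

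$$
w=\rho^5,\qquad \mathcal D=d-A^M\mathcal L_{J_M},\qquad \mathcal F_2=F^MJ_M,\qquad\mathcal F_3=HK,\qquad\mathcal F_4=\tilde H\hat K, \tag{2.11}
$$

with $\mathcal M$ the metric of the $\mathrm{SU}(2)$-structure. To describe this metric, let $W\subset\mathcal V$ be the four-plane with $K\in\Lambda^4W$. Then $\mathcal M$ is the unique metric with unit density $\rho^5$ such that

$$
B_u=b_u{}^MJ_M\ \text{ are self-dual on }W,\qquad |K|=\Sigma,\qquad\hat K\perp W. \tag{2.12}
$$

Indeed, the three conditions fix the conformal class on $W$, its scale and the normal direction, and the density fixes the length of the normal. In the notation of [3], $\Sigma=e^{-4d/5}$.

The result of [3, 4] is that (2.9) and (2.10) make this Ansatz a consistent truncation.

## 3 Local uplifts and their normal form

### 3.1 Definitions

In this section $D\ge4$ and no supersymmetry is assumed. The lower-dimensional fields are a time-oriented metric $\hat g$, scalars $\phi^i$, and potentials of ranks between $1$ and $D-3$. We take the scalar manifold to be simply connected, passing to a cover if necessary.

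The action is the usual gauge-invariant two-derivative one. It consists of the Einstein term, positive kinetic terms, a potential and topological terms, with real-analytic couplings. The field strengths may contain non-abelian, Chern–Simons and Stückelberg terms.

We write $u$ for the collection of $D\phi^i=d\phi^i-A^Mk_M^i$ and all field strengths. On shell,

$$
\hat R_{kk}=\hat T_k(u),
$$

where $\hat T_k$ is a positive combination of the squares $|i_ku|^2$.

Let $\mathcal E^r$ be the manifold of $r$-jets of solutions, including the point $x$. We use fixed coordinates and keep the jets of the potentials. A quantity has *order* $\le r$ if it is a function on $\mathcal E^r\times M$.

**Definition.** A *local uplift* on $M$ expresses the components of a Lorentzian metric $G$, of $\Phi$ and of $\mathbb F$ as smooth functions on $\mathcal E^r\times M$, for some finite $r$, in such a way that every local solution is mapped to a solution.

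The uplift is *faithful* if there is no non-empty open subset of $\mathcal E^r\times M$ above which all covariant derivatives of $\mathrm{Riem}(G)$, $\Phi$ and $\mathbb F$ have order bounded by one fixed integer.

Some condition of this kind is needed, since sending every solution to one fixed solution is a local uplift. Where faithfulness fails, finitely many lower-dimensional data determine all derivatives of the higher-dimensional curvatures, so the propagating modes lift to pure gauge. The factorised Ansatz is faithful, because $\nabla^j\mathrm{Riem}(G)$ contains the $j$-th derivative of the Weyl tensor of $\hat g$.

### 3.2 Jets of solutions

After a triangular redefinition that absorbs the Chern–Simons terms, the principal symbol of the lower-dimensional equations is that of free massless scalars, forms and gravitons. Let $U_r$ be the space of homogeneous polynomial solutions of degree $r$ of these free equations.

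Put $R=\mathbb R[p_\mu]$. The graded $R$-module $N=\bigoplus_rU_r^*$ is the cokernel of the symbol. For a potential of rank $q$ it has the free resolution

$$
0\to R\otimes\Lambda^0\xrightarrow{p\wedge}\cdots\xrightarrow{p\wedge}R\otimes\Lambda^q\xrightarrow{\ \text{Maxwell}\ }R\otimes\Lambda^q\to N\to0 .
$$

This is exact because $p^2e=p\wedge i_pe$ implies $p\wedge e=0$, and the Koszul complex is exact.

For the graviton, a polynomial $h_{\mu\nu}(p)$ in the kernel of the symbol equals $p_{(\mu}\xi_{\nu)}$ for non-null $p$. Each diagonal entry $h_{\mu\mu}$ is then divisible by $p_\mu$, so $\xi$ is polynomial. This gives a resolution of length two. For scalars the length is one. In all cases,

$$
N\text{ has a free resolution of length at most }D-2. \tag{3.1}
$$

The resolutions also show that every relation among the rows of the symbol comes from a gauge symmetry. Such relations extend to the non-linear Noether identities, so there is no obstruction to prolonging a jet. It follows that:

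- first jets are unconstrained;
- $\mathcal E^{r}\to\mathcal E^{r-1}$ is an affine bundle modelled on $U_r$, for $r\geq1$;
- every finite jet is realised by a local solution, by the analytic existence theorem [23].

We call the fibres of $\mathcal E^r\to\mathcal E^{r-1}$ the *$r$-fibres*.

A *plane wave* is an element $e\,(p\cdot x)^r/r!$ of $U_r$. Either $p$ is null and $e$ is a transverse polarisation, traceless for the graviton, or $p$ is arbitrary and $e$ is pure gauge. Let $\delta^{(r)}$ be the derivative along the $r$-fibres in the direction of such a wave. If $f$ has order $\le r$, then its total derivative $\partial_\mu f$ is affine on the $(r+1)$-fibres, and

$$
\delta^{(r+1)}\partial_\mu f=p_\mu\,\delta^{(r)}f. \tag{3.2}
$$

**Lemma 1.**

(a) Plane waves span $U_r$. This remains true if $p$ is required to avoid the zeros of a polynomial that does not vanish identically on the null cone.

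(b) Let $\omega$ be a $q$-form on $X$ with $q<D$. If $\omega$ and $d\omega$ both have order $\le r$, with $r\ge1$, then $\omega$ is a polynomial of degree $\le q$ on the $r$-fibres.

(c) If moreover $q=1$, then $\omega$ is the pull-back of a one-form on $\mathcal E^{r-1}$.

*Proof.* (a) Pure gauge solutions are spanned by waves, because gauge parameters are spanned by powers $(p\cdot x)^{r+1}$. Modulo gauge, a solution is determined by the top derivative of the scalar, field strength or Weyl tensor. This is a traceless tensor of fixed Young symmetry, and such tensors form an irreducible representation of $\mathrm O(1,D-1)$. Null waves span a non-zero invariant subspace, and hence all of it. Removing a nowhere dense set of momenta does not change the span.

(b) By (3.2), $p\wedge\delta^{(r)}\omega=0$. Derivatives along an affine fibre commute, so for any $q+1$ waves the form $\delta_1\cdots\delta_{q+1}\omega$ is annihilated by each $p_i\wedge$. It therefore vanishes when the $p_i$ are linearly independent. By continuity and (a), it always vanishes.

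(c) By (b), $\omega_\mu$ is affine. Its linear part $\lambda_\mu\in U_r^*$ satisfies $p_{[\mu}\lambda_{\nu]}=0$ in $N$. The first Koszul cohomology of $N$ is $\mathrm{Tor}^R_{D-1}(N,\mathbb R)$, which vanishes by (3.1). Hence $\lambda_\mu=p_\mu\lambda$ with $\lambda\in U_{r-1}^*$. By (a), $\lambda$ is unique, so it depends smoothly on the point of $\mathcal E^{r-1}$.

Extend $\lambda$ to a one-form on $\mathcal E^{r-1}$. Its pull-back differs from $\omega$ by a term $a_\mu dx^\mu$ of order $\le r-1$, which is itself a one-form on $\mathcal E^{r-1}$. ∎

The second lemma extracts information from bounds along null directions.

**Lemma 2.** Let $1\le q\le D-1$.

(a) There are finitely many null vectors $k$ such that $\sum_k|i_k\omega|^2$ is positive definite on $q$-forms.

(b) Let $L$ be a linear map from the values of $u$ to $q$-forms. Suppose that for every null $k$, $\hat T_k(u)=0$ implies $|i_kLu|^2=0$. Then $L$ is Lorentz equivariant. Thus $Lu$ is a linear combination of the forms in $u$ and their Hodge duals.

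*Proof.* Choose a null $l$ with $k\cdot l=1$, and write

$$
\omega=l\wedge a+(k\wedge l\wedge b+c)+k\wedge e
$$

with $a,b,c,e$ transverse. The three terms have boost weights $1$, $0$ and $-1$, and $|i_k\omega|^2=|a|^2$.

The common kernel of these quadratic forms is a Lorentz-invariant subspace with no component of weight $1$. It is therefore zero, which proves (a).

The maps in (b) form a representation of the Lorentz group. Suppose it contains a non-trivial irreducible summand, and take $L\neq0$ of highest boost weight in that summand. The weight of $L$ is positive, and $L$ commutes with the weight-raising null rotations $N_i$.

By hypothesis, $L$ has no component from weights $\le0$ to weight $1$. So it can only map weight $-1$ to weight $0$. For $u$ of weight $-1$ we then have $N_iLu=LN_iu=0$.

Now $N_i(k\wedge l\wedge b+c)=l\wedge(i_{e_i}c\pm e_i\wedge b)$, where $e_i$ is a transverse basis. If this vanishes for all $i$, then wedging with $e_i$ and summing gives $qc=0$, while contracting gives $(D-q)b=0$. So $L=0$, a contradiction. The last statement is Schur's lemma. ∎

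### 3.3 The normal form

**Theorem 1.** Consider a faithful local uplift on a closed manifold $M$. After a diffeomorphism of $M$ that depends smoothly on a finite jet of the lower-dimensional fields, the metric has the form (2.1) and

$$
\mathcal A=A^Mv_M(y),\qquad \mathcal F=F^Mv_M(y),\qquad w=w(y),\qquad \mathbb F=\sum_Iu^I\wedge c_I. \tag{3.3}
$$

Here $u^I$ runs over $1$, the forms in $u$, and the Hodge duals of all of these. The $c_I$ are forms in $Dy$. The coefficients of the $c_I$, and $\Delta$, $g$ and $\Phi$, depend only on $(\phi,y)$. Moreover,

$$
\mathfrak Dw=0,\qquad \mathfrak Dg=D\phi^i\,\partial_ig,\qquad \mathfrak D\Phi=D\phi^i\,\partial_i\Phi,\qquad\mathcal T_k=\hat T_k. \tag{3.4}
$$

*Proof.*

**Step 1. The light cones agree.** Let $\mathcal O$ be the open set on which the external block $G^{\mu\nu}$ of the inverse metric is not proportional to $\hat g^{\mu\nu}$. Put

$$
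\mathcal U_1=(d\Phi,\mathbb F),\qquad \mathcal U_2=(\nabla\mathcal U_1,\mathrm{Riem}),\qquad \mathcal U_{j+1}=\nabla\mathcal U_j\quad(j\geq2).
$$

The field equations and Bianchi identities express $\Box\,\mathcal U_j$ as a polynomial in $\mathcal U_1,\dots,\mathcal U_{j+1}$, with coefficients depending on $G$ and $\Phi$.

Choose $m$ larger than $r$ and larger than the orders of the Christoffel symbols, $\mathcal U_1$ and $\mathcal U_2$. Suppose that $\mathcal U_1,\dots,\mathcal U_j$ have order $\le m$ above $\mathcal O$. Then $\mathcal U_{j+1}$ has order $\le m+1$, and hence so does $\Box\,\mathcal U_j$. By (3.2),

$$
0=\delta^{(m+2)}\Box\,\mathcal U_j=G^{\mu\nu}p_\mu p_\nu\,\delta^{(m)}\mathcal U_j .
$$

On $\mathcal O$ the prefactor does not vanish identically on the null cone. By Lemma 1(a), $\mathcal U_j$ has order $\le m-1$, so $\mathcal U_{j+1}$ has order $\le m$.

By induction all $\mathcal U_j$ have order $\leq m$ above $\mathcal O$. Faithfulness then forces $\mathcal O$ to be empty. Since $G$ is Lorentzian, the factor of proportionality is positive and the fibres are spacelike. Thus $G$ has the form (2.1), and (2.2) holds with $\hat R_{kk}=\hat T_k$.

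**Step 2. The connection.** Choose $s\geq1$ such that $\mathcal A$ has order $\le s$, while $\Delta$, $g$ and $\Phi$ have order $\le s-1$. We make no assumption on the order of $\mathbb F$. Then $\sigma$ has order $\le s$. Write $\sigma'=k^\mu k^\nu\mathfrak D_\mu\sigma_\nu$.

On an $(s+1)$-fibre, $\sigma'$ is affine, while $\hat T_k$ and $k\cdot\sigma$ are constant. Since $\mathcal T_k\geq0$, equation (2.2) bounds $\sigma'$ from below, so $\sigma'$ is constant. By (3.2) this means $(k\cdot p)\,k^\nu\delta^{(s)}\sigma_\nu=0$ for all null $k$. Hence $\sigma$ has order $\le s-1$, and $\mathcal T_k$ has order $\le s$.

By (2.3) and Lemma 2(a), $\mathcal F$ is bounded on the $(s+1)$-fibres. It is affine there, so it has order $\le s$, and the same holds for $d\mathcal A$. Lemma 1(c) now shows that $\mathcal A$ is the pull-back of a connection on the bundle $\mathcal E^{s-1}\times M\to\mathcal E^{s-1}$. Let $\mathcal R$ be its curvature, so that $\mathcal F$ is the pull-back of $\mathcal R$.

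In particular, $\mathcal A$ is affine on the $s$-fibres. Since $\sigma$ has order $\le s-1$, so is $\sigma'$.

**Step 3. Lowering the order.** Suppose $s\ge2$. Then $\hat T_k$ is constant on the $s$-fibres. So $\sigma'$ is again bounded below and therefore constant, and $\mathcal T_k$ has order $\le s-1$.

It follows that $\mathcal F$ is bounded on the $s$-fibres. As the pull-back of $\mathcal R$, it is a polynomial there, so it is constant. For two waves, with degree $s-1$ counterparts $e_1,e_2\in U_{s-1}$, we have

$$
0=\delta_1^{(s)}\delta^{(s)}_2\mathcal F=(p_1\wedge p_2)\,\mathcal R(e_1,e_2).
$$

By Lemma 1(a), the connection is flat along the $(s-1)$-fibres.

These fibres are affine spaces, and parallel transport is complete because $M$ is closed. Transport from a smooth section of $\mathcal E^{s-1}\to\mathcal E^{s-2}$ therefore defines a diffeomorphism of $M$ of order $\le s-1$. It removes the components of the connection along the $(s-1)$-fibres.

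After this diffeomorphism, $\mathcal A$ has order $\le s-1$. The same remains true of $\Delta$, $g$, $\Phi$, $\sigma$ and $\mathcal T_k$. Now $\mathfrak Dg$ and $\mathfrak D\Phi$ are affine and bounded on the $s$-fibres. By (3.2), $g$ and $\Phi$ have order $\le s-2$. Finally, $0=\delta^{(s)}\sigma_\mu=-p_\mu\delta^{(s-1)}\Delta$, so $\Delta$ has order $\le s-2$ as well.

We have replaced $s$ by $s-1$. Repeating Steps 2 and 3, we reach $s=1$.

**Step 4. The warp factor.** For $s=1$, $\sigma$ has order zero and $\sigma'$ is affine in the first jets. Vary $\partial_\rho\hat g_{\mu\nu}$ by $p_\rho h_{\mu\nu}$, with $h$ arbitrary and $k\cdot p=0$. This leaves $\hat T_k$ unchanged. It changes $\sigma'$ only through the Christoffel symbol, by

$$
\tfrac12\,h(k,k)\;p\cdot\sigma .
$$

The lower bound on $\sigma'$ forces this to vanish. So $\sigma$ is proportional to $k$ for every null $k$, and therefore $\sigma=0$. Equation (2.2) becomes

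$$
\mathcal T_k=\hat T_k(u). \tag{3.5}
$$

**Step 5. The fluxes.** Suppose all components $\mathbb F^{(q)}$ have order $\le t$, with $t\geq1$. The form equations express the external derivative $d\mathbb F^{(q)}$ in terms of $\mathcal A$, $\mathcal F$, $y$-derivatives and bilinears in the fluxes. All of these have order $\le t$.

By Lemma 1(b), $\mathbb F^{(0)}$ has order $\le t-1$. The same argument for the dual field strength shows that $\mathbb F^{(D)}$ has order $\le t-1$. The other components are polynomials on the $t$-fibres.

If $t\geq2$, these polynomials are bounded, by (3.5) and Lemma 2(a), and so they are constant. We can therefore lower $t$ to $1$.

At this point $\mathfrak Dg$, $\mathfrak D\Phi$, $\mathcal F$ and the $\mathbb F^{(q)}$ with $0<q<D$ are polynomials on the $1$-fibres. By (3.5), on each fibre they are bounded by a constant times a Euclidean norm of $u$. Hence they are linear functions of $u$. By (3.5) and Lemma 2(b), they are Lorentz equivariant.

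This gives $\mathbb F=\sum u^I\wedge c_I$, and shows that $\mathfrak Dg$ and $\mathfrak D\Phi$ are combinations of the $D\phi^i$. Since $\mathcal F$ is the pull-back of a two-form on $\mathcal E^0$, it obeys $p\wedge\delta\mathcal F=0$ for every variation $p\otimes e$ of the first jets. This excludes Hodge duals from $\mathcal F$, and so

$$
\mathcal R=F^Mv_M .
$$

Here $F^M$ is regarded as a two-form on $\mathcal E^0$. So far, $v_M$ and all the other coefficients are functions on $\mathcal E^0\times M$.

**Step 6. The coefficients.** The two-forms $F^M$ vanish on the fibres of $\mathcal E^0\to X$. These fibres are simply connected, since the space of time-oriented Lorentzian metrics retracts onto $S^{D-1}$. A further diffeomorphism therefore brings the connection to the form $\mathcal A_\mu dx^\mu$.

The mixed components of $\mathcal R=F^Mv_M$ say that, at fixed $x$, $\delta\mathcal A_\mu=v_M\,\delta A^M_\mu$ for each $\mu$. Comparing different values of $\mu$ shows that $v_M$ depends only on $(x,y)$. Hence $\mathcal A=A^Mv_M+a(x,y)$.

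At vanishing potentials $\mathcal R$ has no $dx\wedge dx$ component, so $a$ is flat. An $x$-dependent diffeomorphism removes it. The terms linear in $A^M$ then give $A^M\wedge dv_M=0$, so $v_M=v_M(y)$.

Since first jets are unconstrained, the relation $\mathfrak Dg\propto D\phi$ shows that $g$ does not depend on $\hat g$ or on the potentials. Setting $A^M=0$ shows that it does not depend on $x$. The same argument applies to $\Phi$. It also gives $w=w(y)$, because $\sigma=0$.

For the $c_I$ multiplying forms of degree $q<D$, the form equations read

$$
\sum_Iu^I\wedge dc_I=\text{a Lorentz covariant expression in }u\text{ and the potentials}.
$$

Here $d$ is the total external derivative, and we have used the lower-dimensional equations for $du^I$. The right-hand side does not change under pure gauge variations of the first jets. Their polarisations span all directions of $\hat g$ and of the potentials, so the $c_I$ depend only on $(x,\phi,y)$.

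At vanishing potentials, the same equation makes the explicit derivative $\partial_\mu c_I$ a Lorentz-invariant covector, so it vanishes. The case $q=D$ follows by applying this argument to the dual field strength. ∎

## 4 Half-maximal consistent truncations

We now return to $D=7$ and the theory of section 2.3, which belongs to the class of section 3.1.

**Theorem 2.** Seven-dimensional half-maximal gauged supergravity has a faithful local uplift on a closed manifold $M$ if and only if it is obtained from the construction of [3, 4] on $M$.

More precisely, every such uplift is the factorised Ansatz (2.11), (2.12), with modes satisfying (2.9) and (2.10). This holds up to a field-dependent diffeomorphism of $M$ and the redefinition $A^M\to-A^M$. In particular, $n\le3$.

Sufficiency is the result of [3, 4]. The rest of this section proves necessity.

### 4.1 Consistency conditions and embedding tensor

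Bring the uplift to the form of Theorem 1. In seven dimensions the only forms $u^I$ of degrees one to four are $D\phi^i$, $F^M$, $H$ and $\tilde H$. Therefore

$$
\alpha=D\phi^i\alpha_i,\qquad\mathcal F_2=F^MJ_M,\qquad\mathcal F_3=HK,\qquad\mathcal F_4=\tilde H\hat K, \tag{4.1}
$$

where $\alpha_i$, $J_M$, $K$ and $\hat K$ may still depend on $\phi$ as well as $y$. We put $\rho^5=w$. We orient $X$ so that the same Hodge star appears in (2.5) and in the definition of $\tilde H$. This only fixes the sign convention for $\theta$ in (2.7).

The covariant derivative is

$$
\mathcal D=d+d\phi^i\alpha_i-A^MO_M,\qquad O_M=L_{v_M}+k_M^i\alpha_i .
$$

At a point, $d\phi$, $A$, $F$ and $H$ can be chosen independently. We may therefore compare coefficients in (2.4).

Consider first $\mathcal D^2=-F^M\mathcal L_{J_M}$. The terms in $d\phi^i\wedge d\phi^j$ say that $\alpha_i$ is a flat connection on the scalar manifold. This manifold is contractible, so a change of frame $e^{c(\phi,y)}$ sets $\alpha_i=0$. This is the usual dressing by internal potentials.

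In the new frame, the form equations with one external leg say that the twisting fluxes do not depend on $\phi$. The terms in $dA^M$ give $O_M=\mathcal L_{J_M}$. Thus

$$
\mathcal D=d-A^M\mathcal L_{J_M}.
$$

Next insert (4.1) and (2.7) into $\mathcal D\mathcal F_2=\hat\partial\mathcal F_3$. We obtain

$$
d\phi^i\wedge F^M\,\partial_iJ_M+A^M\wedge F^N\big(X_{MN}{}^PJ_P-\mathcal L_{J_M}J_N\big)=H\big(\hat\partial K+2f^MJ_M\big).
$$

So $J_M$ does not depend on the scalars, and $\mathcal L_{J_M}J_N=X_{MN}{}^PJ_P$.

The identity for $\mathcal F_3$ gives

$$
\begin{aligned}
&d\phi^i\wedge H\,\partial_iK+A^M\wedge H\,(2f_MK-\mathcal L_{J_M}K)\\
&\qquad=\tfrac12F^M\wedge F^N(J_M\wedge J_N-\eta_{MN}K)+\tilde H\,(\hat\partial\hat K-\theta K).
\end{aligned}
$$

So $K$ does not depend on the scalars, $J_M\wedge J_N=\eta_{MN}K$, and $\hat\partial\hat K=\theta K$.

At a point with $F^M=0$, the identity $\mathcal D\mathcal F_4=0$ becomes

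$$
d\phi^i\wedge\tilde H\,\partial_i\hat K-A^M\wedge\tilde H\,(2f_M\hat K+\mathcal L_{J_M}\hat K)=0.
$$

So $\hat K$ does not depend on the scalars, and $\mathcal L_{J_M}\hat K=-2f_M\hat K$. Finally, $\mathfrak Dw=0$ is the condition $\mathcal L_{J_M}\rho^5=0$.

We have derived (2.10), (2.11) and the first relation in (2.9).

### 4.2 The $\mathrm{SU}(2)$-structure and the generalised metric

It remains to identify $\mathcal M$. Comparing (2.6) with (2.8) in the equality $\mathcal T_k=\hat T_k$ gives

$$
\mathcal M(J_M,J_N)=\Sigma\,\mathcal H_{MN},\qquad |K|=\Sigma. \tag{4.2}
$$

In particular, $K$ vanishes nowhere and defines a four-plane $W$. The duality relation (2.5) gives $\hat K=\Sigma^{-2}K^\sharp$. Hence $\hat K\perp W$ and $K\wedge\hat K=\rho^5$, which completes (2.9).

Choose a basis in which $\eta_{MN}$ is diagonal. Each $J_M$ then squares to $\pm K$, so it is a bivector of rank four with support $W$. The wedge product on $\Lambda^2W$ has signature $(3,3)$, and its Gram matrix on the $J_M$ is $\eta_{MN}$. Therefore $n\le3$.

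Now split $B_u=b_u{}^MJ_M$ into self-dual and anti-self-dual parts $B_u^\pm$, using $\mathcal M$ and the orientation $K$ of $W$. For each $u$, the relation $B_u\wedge B_u=K$ and equation (4.2) give

$$
|B_u^+|^2-|B_u^-|^2=|K|=\Sigma,\qquad |B_u^+|^2+|B_u^-|^2=\Sigma .
$$

So $B_u^-=0$. All the conditions (2.12) hold, and $\mathcal M$ is the metric of the $\mathrm{SU}(2)$-structure.

The conditions (2.9) and (2.10) do not see the orientation of the triplet $B_u$, which enters the sign of the term $\theta f_{MNP}$ in the scalar potential of [3]. If necessary, we reverse it by $J_M\to-J_M$ and $A^M\to-A^M$.

The factorised Ansatz then produces a theory with the same kinetic and topological terms as ours, and with some potential $V'$. Every solution of our theory lifts to a higher-dimensional solution through this Ansatz, and so solves that theory too. The traces of the two Einstein equations give $V'=V$. This proves Theorem 2. ∎

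The proof used only the bosonic equations. A faithful local uplift of the bosonic sector thus forces the generalised structure that underlies the supersymmetric truncation.

## 5 Consequences in other dimensions

### 5.1 The scalar manifold

For truncations built from generalised structures, the scalar manifold is a symmetric space [8, 9]. Theorem 1 gives a local version of this for all faithful local uplifts, with or without supersymmetry. The idea of testing a truncation against the corresponding torus reduction goes back to [24].

**Corollary.** Let $4\le D\le7$ and $d=11-D$. If a theory in the class of section 3.1 has a faithful local uplift on a closed manifold, then its scalar manifold is locally isometric to a totally geodesic submanifold of $E_{d(d)}/K_d$. In particular, it is locally symmetric.

*Proof.* Fix $y$, and take jets at which the potentials and field strengths vanish. Scale $\partial\phi$ by $t$, with $\nabla\partial\phi$ and the curvature of order $t^2$ and the derivatives of the field strengths of order $t$. At order $t^2$, the lower-dimensional scalar equation is the harmonic map equation.

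In the normal form, terms in the higher-dimensional equations that contain a $y$-derivative, $\mathbb F^{(0)}$ or $\mathbb F^{(D)}$ are at most of order $t$. The terms of order $t^2$ are therefore those of the reduction on a torus. Since $w$ does not depend on $\phi$, the metric $\hat g$ is the Einstein-frame metric of this reduction.

The Bianchi identities integrate the components with one external leg to axions. Together with $g$ and $\Phi$, these define a local map $\phi\mapsto\mathcal M(\phi,y)$ into the scalar manifold $E_{d(d)}/K_d$ of the torus reduction. The equality $\mathcal T_k=\hat T_k$ says that this map is isometric.

The scalar equations say that the map takes jets of harmonic maps to jets of harmonic maps, with $\partial\phi$ arbitrary. Its second fundamental form therefore vanishes. ∎

### 5.2 Maximal supergravity in four dimensions

A four-dimensional maximal gauged supergravity without trombone gauging has a second-order action in an electric frame [25], so Theorem 1 applies to it.

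We use the following properties of $E_{7(7)}$ exceptional field theory [26], specialised to an external metric of the form (3.3). The two-form $\mathcal F_2$ lies in the $\mathbf{56}$, is twisted self-dual, and contributes $\frac14|i_k\mathcal F_2|_{\mathcal M}^2$ to $\mathcal T_k$. It satisfies $\mathcal D^2=-\mathcal L_{\mathcal F_2}$, and $\mathcal D\mathcal F_2$ is linear in the Hodge duals of the scalar currents.

**Theorem 3.** Every faithful local uplift of four-dimensional maximal gauged supergravity on a closed manifold is, up to a field-dependent internal diffeomorphism, a generalised Scherk–Schwarz reduction.

*Proof.* Let $F^M$ be the 28 field strengths together with their 28 duals. They obey

$$
dF^M-X_{NP}{}^MA^N\wedge F^P=\text{terms linear in }{*}D\phi,
$$

and $X_M$ vanishes for magnetic $M$. By Theorem 1, $\mathcal F_2=F^MJ_M(\phi,y)$.

As in section 4.1, the identity for $\mathcal D^2$ lets us set $\alpha=0$ and gives $\mathcal D=d-A^M\mathcal L_{J_M}$. It also gives $\mathcal L_{J_M}=0$ for magnetic $M$, since the dual field strengths do not occur in $\mathcal D^2$. The terms $d\phi\wedge F$ and $A\wedge F$ in $\mathcal D\mathcal F_2$ then give

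$$
\partial_iJ_M=0,\qquad \mathcal L_{J_M}J_N=X_{MN}{}^PJ_P .
$$

By twisted self-duality, the map $J$ from $\mathbb R^{56}$ to the generalised tangent space intertwines the two complex structures. By $\mathcal T_k=\hat T_k$, it pulls $\mathcal M(\phi,y)$ back to the scalar matrix $M(\phi)$ of the four-dimensional theory. So $J$ is a symplectic frame, once the density $w$ is factored out.

Since $J$ does not depend on $\phi$, it conjugates $M^{-1}\partial_iM$ into $\mathcal M^{-1}\partial_i\mathcal M$. The former span the non-compact generators of $\mathfrak e_{7(7)}$, which generate the whole algebra. Hence $J$ normalises $E_{7(7)}$.

The complex group $E_7$ has no outer automorphisms, and it contains its centraliser $\pm1$ in $\mathrm{Sp}(56,\mathbb C)$. So $J$ is an $E_{7(7)}\times\mathbb R^+$ frame. It is a generalised parallelisation with constant torsion, and $\mathcal M$, $\mathcal D$ and $\mathcal F_2$ have the generalised Scherk–Schwarz form. ∎

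Lee, Strickland-Constable and Waldram [11] proved that no generalised parallelisation of 11-dimensional or type II supergravity realises the $\omega$-deformed $\mathrm{SO}(8)$ gaugings of [27] that are inequivalent to the original one. By Theorem 3, these theories have no faithful local uplift on any closed manifold, whatever the Ansatz.

## 6 Conclusions

We have shown that on closed manifolds the half-maximal truncations of [3, 4] exhaust all faithful local uplifts. The null energy condition removes derivative corrections from the Ansatz. The Bianchi identities then make the modes independent of the scalars and identify their intrinsic torsion with the embedding tensor. Finally, the equality $\mathcal T_k=\hat T_k$ fixes the generalised metric.

The conditions (2.9) and (2.10) are thus necessary as well as sufficient, and the bound $n\le3$ does not depend on the form of the Ansatz. For example, no Ansatz of finite differential order can retain the 19 vector multiplets of M-theory on K3.

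The hypotheses mark the limits of the result. The uplift must have finite order and be defined on all jets, so the infinite derivative expansions obtained by integrating out massive modes are not covered. Compactness was used to integrate flat connections on $M$, so Theorem 1 does not cover non-compact or singular internal spaces. Section 4 is local on $M$, however, and applies to any uplift that already has the normal form (3.3), (3.4).

Theorem 1 holds for any amount of supersymmetry, but we have identified the generalised structure only in the two cases of Theorems 2 and 3. It would be interesting to do so with eight supercharges, where it would turn the classification of [8] into a necessary condition on all local uplifts.
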